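\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ms}{\mathcal S}
\newcommand{\mA}{\mathcal A}
\newcommand{\Gm}{\Gamma}
\newcommand{\Dt}{\Delta}

\title[Edge-preserving maps of saddle connection graphs]{Edge-preserving maps of saddle connection graphs of half-translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an edge-preserving map from the saddle connection graph of a half-translation surface to that of a surface of no larger complexity. We prove that it is induced by an affine homeomorphism as soon as it separates the two diagonals of every parallelogram in which two cylinders cross. This applies to all locally injective maps, and so answers a question of Pan. The same criterion characterizes the maps into an arc graph which come from homeomorphisms. The only exception is the pillowcase, for which we classify all such maps.
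\end{abstract}
\maketitle

\section{Introduction}

\subsection{Arc graph}
Let $X$ be a closed connected oriented surface of genus $g$, with a finite nonempty set $\Sigma$ of marked points. The vertices of the \emph{arc graph} $\mA(X)$ are the isotopy classes of non-trivial arcs between marked points, and its edges record disjointness. Ideal triangulations have
\[N(X)=6g-6+3|\Sigma|\]
edges. Irmak and McCarthy \cite{IM} showed that injective simplicial self-maps of $\mA(X)$ come from homeomorphisms. Shinkle \cite{Shi} extended this to locally injective maps $\mA(X)\to\mA(X')$ with $N(X')\le N(X)$, when $X$ is not a sphere with three marked points. For curve graphs, there are theorems of this kind for locally injective maps \cite{Sha} and even for edge-preserving maps \cite{Her,Irm}.

Here a map of vertex sets is \emph{edge-preserving} if it sends adjacent vertices to adjacent, hence distinct, vertices. It is \emph{locally injective} if it is injective on the star of each vertex.

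\subsection{Saddle connection graph}
Now let $X=(X,\omega;\Sigma)$ be a half-translation surface: $\omega$ is a quadratic differential with at most simple poles, and $\Sigma$ contains its zeros and poles. The saddle connections span a subgraph $\ms(X)\subset\mA(X)$, the \emph{saddle connection graph}. The rigidity theorem of Pan \cite{Pan} and of Disarlo, Randecker and Tang \cite{DRT} states that isomorphisms $\ms(X)\to\ms(X')$ come from affine homeomorphisms. Pan asked whether this remains true for injective simplicial self-maps \cite[Question 2]{Pan}.

\subsection{Statement of results}
A \emph{tile} is a parallelogram on $X$, bounded by four saddle connections, whose interior lies in a cylinder parallel to one pair of its sides and also in a cylinder parallel to the other pair. A map \emph{separates tiles} if the two diagonals of each tile have different images. A \emph{pillowcase} is a half-translation sphere with exactly four marked points, which are then poles. Homeomorphisms respect the sets of marked points and may reverse orientation.

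\begin{theorem}\label{thm:main}
Let $X,X'$ be half-translation surfaces with $N(X')\le N(X)$, where $X$ is not a pillowcase. For an edge-preserving map $F:\ms(X)\to\ms(X')$, the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is induced by an affine homeomorphism $X\to X'$;
\item $F$ is locally injective;
\item $F$ separates tiles.
\end{enumerate}
\end{theorem}

The main step needs no flat structure on the target.

\begin{theorem}\label{thm:arc}
Let $X$ be a half-translation surface other than a pillowcase, and let $X'$ be a closed connected oriented surface with marked points such that $N(X')\le N(X)$. Every edge-preserving map $\ms(X)\to\mA(X')$ which separates tiles is induced by a homeomorphism.
\end{theorem}

Every pillowcase is affinely equivalent to $P=(\R^2/2\Z^2)/\pm1$. Let $Y$ be the torus $\R^2/(2\Z\times\Z)$. On both surfaces we mark the image of $\Z^2$, so that $N(P)=N(Y)=6$.

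\begin{theorem}\label{thm:pillow}
There are an automorphism $\rho$ of $\ms(P)$ induced by no homeomorphism, and an edge-preserving bijection $\iota:\ms(P)\to\ms(Y)$. If $N(X')\le 6$, every edge-preserving map $F:\ms(P)\to\mA(X')$ which separates tiles has one of the forms
\[f_*,\qquad f_*\circ\rho,\qquad f_*\circ\iota\circ\alpha,\]
where $\alpha$ is an automorphism of $\ms(P)$ and $f$ is a homeomorphism from $P$, respectively $Y$, to $X'$. If $X'$ is a half-translation surface and $F$ takes values in $\ms(X')$, then $f$ can be chosen affine.
\end{theorem}

\begin{remark}
The automorphism $\rho$ shows that the pillowcase is an exception already for isomorphisms. This exception is not listed in \cite[Theorem 1.1]{Pan} or in \cite[Theorem 1]{DRT}. Our proofs use neither of these theorems.
\end{remark}

\begin{corollary}\label{cor}
Let $X$ be a half-translation surface.
\begin{enumerate}[(i)]
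\item Every injective simplicial self-map of $\ms(X)$ is an automorphism. Unless $X$ is a pillowcase, it is induced by an affine homeomorphism.
\item Suppose that $N(X)>3$ and that all cylinders of $X$ are simple. Then every edge-preserving map $\ms(X)\to\ms(X')$ with $N(X')\le N(X)$ is induced by an affine homeomorphism.
\end{enumerate}
\end{corollary}

All cylinders are simple on almost every translation surface of any stratum (see \cite[\S3]{AW}). Finally, neither the bound on $N(X')$ nor the condition on tiles can be dropped.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}[(i)]
\item For every $X$ there are $X'$ with $N(X')=N(X)+3$ and an injective edge-preserving map $\ms(X)\to\ms(X')$ which is induced by no homeomorphism, not even by one that merely sends $\Sigma$ into $\Sigma'$.
\item If $X$ is a flat torus whose marked points lie on one closed straight line, then $\ms(X)$ has a non-injective edge-preserving self-map.
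\end{enumerate}
\end{proposition}

\subsection{Related results}
The passage from triangles to a homeomorphism, through orientations and flips, follows \cite{IM,Pan,DRT}. The use of convex pentagons, and their construction by flowing across a strip, come from \cite{Pan}. The passage from a homeomorphism to an affine map adapts an argument of Duchin, Leininger and Rafi \cite{DLR}.

An isomorphism sends crossing saddle connections to crossing ones, and the proofs in \cite{Pan,DRT} rely on this. It is not known in advance for our maps. We replace it by a study of the convex hull of the holonomies of three saddle connections whose \emph{images} bound a triangle.

\subsection{Outline}
Sections \ref{sec:pre} and \ref{sec:poly} contain background and flat geometry. The proof then has three steps.
\begin{itemize}
\item[Step 1.] (\S\ref{sec:virtual}--\ref{sec:triangle}) The map preserves triangles. We first treat triangles in cylinders, and reduce the general case to these by a descent.
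\item[Step 2.] (\S\ref{sec:homeo}) The map is induced by a homeomorphism.
\item[Step 3.] (\S\ref{sec:affine}) For a flat target, this homeomorphism is isotopic to an affine one.
\end{itemize}
Section \ref{sec:examples} deals with the pillowcase and with sharpness, and Section \ref{sec:q} states a remaining question.

\section{Preliminaries}\label{sec:pre}

\subsection{Triangulations}
Disjointness always refers to interiors. A saddle connection has two \emph{ends}, which are distinct germs at marked points, and two \emph{banks}. We use the same letter for a saddle connection and for its holonomy, a vector defined up to sign.

Any family of disjoint saddle connections extends to a \emph{triangulation} of $X$, with $N=N(X)$ edges and $2N/3$ Euclidean triangles. The sides of a triangle have different directions, so they are distinct. We have $N=3$ for a torus with one marked point, and $N\ge6$ otherwise. An edge is \emph{flippable} if its two triangles form a strictly convex quadrilateral. A \emph{flip} replaces it by the other diagonal.

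\begin{theorem}[see \cite{Tah}]\label{thm:flip}
Any two triangulations of $X$ are joined by a finite sequence of flips.
\end{theorem}

We need three standard facts on ideal triangulations.
\begin{itemize}
\item[(T1)] If two different triangles have the same three sides, they fill the surface, so $N=3$.
\item[(T2)] An arc can be exchanged for another one exactly when it is not a repeated side of a triangle, and the new arc is then unique. The two arcs cross once and are the diagonals of a quadrilateral. They determine its sides, which are concatenations of half-diagonals.
\item[(T3)] Remove two arcs, and consider the graph of all arcs which can be added to the remaining ones. If the two arcs share no triangle, this is a subgraph of a $4$-cycle. Otherwise they lie in a pentagon, an annulus or a once-marked bigon, and the graph is a $5$-cycle, a line or a path, respectively.
\end{itemize}

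\subsection{Cylinders}\label{ss:cyl}
Cylinders are open, maximal and free of marked points. Draw a cylinder $C$ with vertical core. Its boundary consists of $m$ left and $n$ right \emph{boundary edges}, each a bank of a saddle connection. Two boundary edges are \emph{glued} if they are the two banks of one saddle connection. A boundary component with one edge is \emph{simple}. We call $C$ \emph{semisimple} if $\min(m,n)=1$, and \emph{simple} if $m=n=1$.

A boundary vertex is a pole exactly when the two edges at it are glued. So a simple component has no pole, and two consecutive vertices are poles only if their component consists of the two banks of one saddle connection. If all boundary vertices of $C$ are poles, then $X$ is a pillowcase.

A \emph{transversal} is a saddle connection inside $C$. In the universal cover of $C$, number the left vertices $p_i$ and the right vertices $q_j$ upwards. The transversals $p_iq_j$ correspond to pairs $(i,j)$ modulo $(m,n)$. Triangulations of $C$ correspond to monotone staircases in $\Z^2$ invariant under $(m,n)$. A triangle is \emph{left} or \emph{right} according to the position of its vertical side, and a transversal is flippable exactly when its two triangles have different types. A flip turns over a corner of the staircase. Hence flips of transversals connect all triangulations of $C$.

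\section{Admissible polygons}\label{sec:poly}

An \emph{admissible polygon} is a strictly convex polygon $Q\subset\R^2$, with a map $\phi:Q\to X$ which is locally a half-translation, such that $\phi^{-1}(\Sigma)$ is the vertex set. Unlike \cite{Pan}, we do not require an embedding, because this is automatic.

\begin{lemma}\label{lem:embed}
The map $\phi$ is injective on the interior of $Q$. Hence the sides of $Q$, together with any non-crossing diagonals, belong to a triangulation of $X$.
\end{lemma}
\begin{proof}
Suppose that $\phi(z)=\phi(z')$ for interior points $z\ne z'$. There is a map $g(u)=\pm u+t$ with $g(z)=z'$ and $\phi\circ g=\phi$ near $z$, and hence on the convex set $Q\cap g^{-1}Q$. If the sign is negative, $\phi$ is not locally injective at $(z+z')/2$. If it is positive, take a longest chord of $Q$ parallel to $t$ with an endpoint at a vertex. It is longer than $|t|$, so an interior point of the chord maps to $\Sigma$. Both are impossible.
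\end{proof}

Fix a direction $\theta$, drawn vertically. The \emph{width} of a saddle connection is the length of its horizontal projection. A triangle $\Dt$ with side $a$ is a \emph{cap} on $a$ if $a$ is strictly its widest side. Let $I(a,\Dt)$ be the open interval of directions for which this holds. These are the directions from the opposite vertex to the interior points of $a$. Two triangles on opposite banks of $a$ form a strictly convex quadrilateral exactly when their intervals meet.

\begin{lemma}\label{lem:cap}
Let $\ell$ be a vertical segment from an interior point of a non-vertical saddle connection $a$ to a marked point, with no marked point in its interior. Then the planar triangle spanned by $a$ and $\ell$ contains a cap on $a$, such that every saddle connection entering the cap crosses $a$ or the interior of $\ell$.
\end{lemma}
\begin{proof}
Move a point along $\ell$ away from $a$, and develop into $X$ the triangle which it spans with $a$. Stop the first time that the two moving sides contain a new marked point. One such point nearest to the line of $a$ spans a cap with $a$. A chord through the interior of the last triangle which avoids the interior of $a$ joins the two moving sides, and so crosses $\ell$.
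\end{proof}

Let $\sigma$ be a family of disjoint saddle connections of maximal width $W>0$. Call its members of width $W$ \emph{widest}. Add saddle connections of width less than $W$, keeping the family disjoint, until no more can be added. Denote the result by $\hat\sigma$. A \emph{band} is a component of $X\setminus\hat\sigma$ which is a trapezoid, bounded above and below by widest edges and laterally by unions of vertical saddle connections. One lateral side may be a point.

\begin{lemma}\label{lem:stack}
Each bank of each widest edge bounds a component of $X\setminus\hat\sigma$ which is a cap or a band.
\end{lemma}
\begin{proof}
Follow the vertical rays leaving the interior of this bank until they meet $\hat\sigma\cup\Sigma$. If one of them stops at a marked point, Lemma \ref{lem:cap} gives a cap, whose sides are in $\hat\sigma$ by maximality.

Suppose that none does. Some ray stops, since the area is finite. The set of rays which stop is open, and on each of its components the length of the ray is an affine function. The set is therefore also closed. So all rays stop on the same edge, which must be widest. They do not return to the initial bank, since the middle ray would then be reversed onto itself. They thus sweep out an embedded trapezoid, whose lateral sides are in $\hat\sigma$ by maximality.
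\end{proof}

Gluing the caps and bands along the widest edges gives the \emph{stacks} of $\sigma$. A stack is either a vertical cylinder, or a \emph{chain} of zero or more bands with a cap at each end. Each band can be cut into left and right triangles, in any order of the two types. Any such choices extend, together with $\hat\sigma$, to a triangulation of $X$. Widest edges of different stacks share no triangle in it.

\begin{lemma}\label{lem:oneflip}
The first and last widest edges of a chain are flippable. Every stack can be triangulated so that one of its widest edges is flippable.
\end{lemma}
\begin{proof}
The interval of a cap contains $\theta$, and the interval of the triangle on the other bank has $\theta$ in its closure. This proves the first claim. In a cylinder, if some band has triangles of both types, we can order it so that its first triangle differs in type from the preceding one. Otherwise two consecutive bands have different types.
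\end{proof}

\begin{lemma}\label{lem:extend}
Let $Q$ be an admissible quadrilateral. If its angles at the ends of a side $e$ have sum less than $\pi$, then $Q$ extends across $e$ to an admissible pentagon. If $Q$ is not a tile, it extends across some side to an admissible pentagon.
\end{lemma}
\begin{proof}
In the first case, there is an open set of directions along which the other two vertices project into the interior of $e$. Choose one which contains no saddle connection. Then there are no bands, and Lemma \ref{lem:stack} with $\sigma=\{e\}$ gives the required cap.

This covers every $Q$ which is not a parallelogram. For a parallelogram, let $\theta$ be parallel to two sides and let $e$ be another side. Either $e$ has a cap on the bank away from $Q$, which gives a pentagon, or its stack is a cylinder containing the interior of $Q$.
\end{proof}

\section{Virtual triangles}\label{sec:virtual}

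In Sections \ref{sec:virtual}--\ref{sec:homeo}, the map $F:\ms(X)\to\mA(X')$ is edge-preserving and separates tiles, and $N(X')\le N(X)$.

A triangulation $\Gm$ of $X$ is a clique, so $F$ is injective on it. Hence $N(X')=N$ and $F(\Gm)$ is an ideal triangulation. We call its triangles the \emph{virtual triangles} of $\Gm$, and name their sides by the corresponding elements of $\Gm$. Each element of $\Gm$ occurs exactly twice as a side of a virtual triangle. A virtual triangle $(a,b,c)$ of one triangulation is a virtual triangle of every triangulation containing $a,b,c$.

A virtual triangle is \emph{real} if its sides bound a triangle of $X$. A triangle of $X$ is \emph{preserved} if its sides are those of a virtual triangle.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item Let $\Gm$ contain the sides and two diagonals of an admissible pentagon. Then the images of these diagonals lie in a pentagon formed by three virtual triangles, and $F$ acts on the five diagonals as a homeomorphism of pentagons does. In particular, the two diagonals share exactly one virtual triangle.
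\item $F$ sends flips to flips. A flippable edge is not a repeated side of a virtual triangle.
\item If two flippable edges of $\Gm$ share a virtual triangle, they share a triangle of $\Gm$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The diagonals form a $5$-cycle. It has no edge-preserving map to a bipartite graph, and its edge-preserving self-maps are dihedral symmetries. Apply (T3).

(ii) By (i), Lemma \ref{lem:extend} and the hypothesis on tiles, $F$ separates the diagonals of every admissible quadrilateral. Apply (T2).

(iii) Otherwise the two edges and their flips form a $4$-cycle, on which $F$ is injective by (ii). This contradicts (T3).
\end{proof}

For a virtual triangle $\tau=(a,b,c)$, let $H(\tau)\subset\R^2$ be the convex hull of $\pm a,\pm b,\pm c$. It is a segment, a parallelogram or a hexagon. Suppose that it is not a segment, and that $a,b$ are consecutive vertices. Draw the edge between them vertically, so that $a$ and $b$ are widest among the sides of $\tau$.

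A \emph{fan} for this edge is a Euclidean triangle with sides $a$, $b$ and a vertical \emph{base}, which is a union of triangles of some triangulation containing the sides of $\tau$. The base may consist of several saddle connections. The opposite vertex is the \emph{apex}.

\begin{lemma}[Fan lemma]\label{lem:fan}
Let $\tau$ be a virtual triangle.
\begin{enumerate}[(i)]
\item Each vertex of $H(\tau)$ comes from exactly one of the three sides of $\tau$.
\item Let $a,b$ be as above. Let $\sigma$ be a disjoint family consisting of the sides of $\tau$ and, possibly, of saddle connections narrower than $a$. Then $\sigma$ has only one stack, which is of one of the following kinds:
\begin{itemize}
\item an admissible pentagon with diagonals $a,b$;
\item a semisimple cylinder;
\item a cylinder which is not semisimple, in which $a,b$ cut off a single triangle and are the only widest edges.
\end{itemize}
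In each case the stack contains a fan. Except in the second case, the fan is a single triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose a direction without saddle connections in which the widest sides of $\tau$ are exactly those giving the vertex. Each of them has two caps. So they are all flippable and no two share a triangle. Apply Lemma \ref{lem:basic}(ii),(iii).

(ii) By Lemmas \ref{lem:oneflip} and \ref{lem:basic}(iii), there is only one stack. If it is a chain, its first and last widest edges share a triangle. The chain then consists of this triangle and two caps, and is a strictly convex pentagon. In a semisimple cylinder, any two disjoint transversals bound a fan with apex on a simple boundary component.

Suppose that the stack is a cylinder with $m,n\ge2$. It has two or three bands. We find a band $B$, with at least two triangles, whose top and bottom can be made flippable together. If one band contains all the triangles of one type, let it be $B$, and begin and end it with that type. Otherwise each type occurs in at least two bands. Then some band $B$ has both types, and so has the union of the other bands. Order the latter so that the two triangles next to $B$ have different types, and begin and end $B$ with the opposite types.

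By Lemma \ref{lem:basic}(iii), the top and bottom of $B$ share a triangle. This triangle must be the whole complement of $B$ in the cylinder.
\end{proof}

A fan is congruent to the triangle spanned by the origin and the corresponding edge of $H(\tau)$. If we choose one fan for each pair of opposite edges, their apex angles therefore add up to $\pi$. Moreover,
\begin{equation}\label{eq:area}
\operatorname{Area}H(\tau)\le6\operatorname{Area}X.
\end{equation}

\section{Cylinder preserving}\label{sec:cyl}

In this section $N\ge6$. Fix a vertical cylinder $C$, and a family $R$ which contains $\partial C$ and triangulates the complement of $C$. We consider triangulations $\Gm\supset R$. A virtual triangle is \emph{inner} if one of its sides is a transversal of $C$, and is an \emph{ear} if exactly one is.

\subsection{Inner triangles}

\begin{lemma}\label{lem:parallel}
The number of occurrences of $c\in R$ as a side of an inner triangle does not depend on $\Gm$. It is zero unless $c$ is vertical.
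\end{lemma}
\begin{proof}
Flipping a transversal replaces two inner triangles by two others with the same four outer sides. This gives the first claim. If $c$ is not vertical, choose $\Gm$ so twisted that $|c\wedge e|>3\operatorname{Area}X$ for all its transversals $e$. By \eqref{eq:area}, no virtual triangle has both $c$ and $e$ as sides.
\end{proof}

By Lemma \ref{lem:fan}(i), the transversal sides of an inner triangle $\tau$ have different slopes, and the two vertical sides of an ear have different lengths. If $\tau$ is not an ear, its transversal sides $a,b$ of least and greatest slope span a vertical edge of $H(\tau)$. By Lemma \ref{lem:fan}, they bound a fan $\Phi\subset C$. If $C$ is semisimple, we take $\Phi$ with its apex on a simple component. If not, then $\Phi$ is a triangle of $\Gm$ and the third side of $\tau$ is vertical.

\begin{lemma}\label{lem:inner}
The longer vertical side of an ear lies in $\partial C$. Every inner triangle $\tau$ satisfies one of the following.
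\begin{enumerate}
\item $\tau$ has the same sides as a triangle of $\Gm$ in $C$.
\item A side of $\tau$ is a simple boundary component of $C$.
\item $\tau$ is an ear, its transversal ends at a pole, and the boundary saddle connection at this pole is a side of $\tau$.
\item The apex of $\Phi$ is a pole.
\item The base of $\Phi$ consists of two edges with a pole between them.
\item $C$ is not semisimple, and contains a parallelogram whose vertical sides are glued boundary edges. The transversal sides of $\tau$ are sides or diagonals of it, and $\tau$ has one of its diagonals or vertical sides as a side.
\end{enumerate}
\end{lemma}
\begin{proof}
Turn a transversal about one of its ends until it is vertical. It reaches a boundary edge, which we call a \emph{positive} or \emph{negative neighbour} according as the turn is counterclockwise or clockwise. Note that in a semisimple cylinder no left edge is glued to a right edge: equality of lengths would force $m=n=1$, and then $N=3$.

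Let $\tau$ be an ear, with transversal $e$ and longer vertical side $c$. Then $H(\tau)$ has vertices $\pm e,\pm c$. Its two fans show that $c$ carries a positive and a negative neighbour of $e$. If these are at the same end of $e$, they are equal or glued, which gives (2) or (3). If they are at different ends, they are a left and a right edge on the same bank of $e$, which gives (6).

Now let $\tau=(a,b,c)$ with $a,b,\Phi$ as above, and let $L$ be the length of the base of $\Phi$. The negative neighbours of $a$ are an edge $g_a$ at the apex and the edge $d_a$ of the base next to $a$. Likewise, the positive neighbours of $b$ are the other edge $g_b$ at the apex and the edge $d_b$ of the base next to $b$. The parallelogram with vertices $\pm a,\pm b$ meets the vertical axis at heights $\pm L/2$.

Suppose that $c$ is vertical and $|c|>L/2$. Then $H(\tau)$ is a hexagon, and its other two fans show that $c$ carries one of $g_a,d_a$ and one of $g_b,d_b$. If the base is a single edge, then either $c$ is the base, or it carries $g_a$ and $g_b$. This gives (1), (2) or (4). If the base has several edges, then $g_a=g_b$ is a simple component. Since $d_a$ and $d_b$ cannot both be longer than $L/2$, we get (2).

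Otherwise $H(\tau)$ has vertices $\pm a,\pm b$. Its second fan opens counterclockwise from $b$ to $a$, and contains a vertical median of length $L/2$. So one of $g_b,d_b$ is glued to one of $g_a,d_a$, and their length is at least $L/2$. If $g_b$ is glued to $g_a$, we get (4). If $d_b$ is glued to $d_a$, these two edges fill the base, and we get (5). In the remaining cases a left edge is glued to a right edge. Then $\Phi$ is a single triangle, and is half of a parallelogram as in (6).
\end{proof}

\subsection{Semisimple cylinders}

\begin{proposition}\label{prop:semi}
If $C$ is semisimple, every triangle in $C$ is preserved and every inner triangle is real.
\end{proposition}
\begin{proof}
The second claim follows from the first, since the two triangles on a transversal then account for both of its virtual triangles, by (T1).

Let the right boundary be a single edge $r$. Put $d_i=p_ip_{i+1}$ and $e_i=p_iq_0$. The triangulations containing $R$ are
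\[\Gm_t=R\cup\{e_t,\dots,e_{t+m}\},\qquad t\in\Z.\]
Their triangles in $C$ are $(e_i,e_{i+1},d_i)$ and $\Dt_t=(e_t,e_{t+m},r)$.

\smallskip
\emph{Step 1: $r$ occurs at most once as a side of an inner triangle.}
Suppose that it occurs twice, for one and hence for every $t$. Let $\sigma_t$ consist of $r$, of $e_t,\dots,e_{t+m}$, and of the vertical members of $R$ shorter than $r$. No boundary edge is longer than $r$. So by Lemmas \ref{lem:parallel} and \ref{lem:inner}, the two virtual triangles of $\Gm_t$ on $r$ have all their sides in $\sigma_t$. They are then the virtual triangles on $r$ in every triangulation containing $\sigma_t$.

Choose a direction in $I(r,\Dt_0)$ without saddle connections. In this direction $r$ is widest in $\sigma_0\cup\partial C$. Lemma \ref{lem:stack} gives a triangle $\Dt^-$ on the other bank of $r$, lying outside $C$, whose sides cross no member of any $\sigma_t$.

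Let $\theta$ be an endpoint of $I(r,\Dt^-)$, and measure widths relative to $\theta$. One side of $\Dt^-$ has width zero, and another side $f\ne r$ has the width of $r$. The interval $I(r,\Dt_t)$ is bounded by the directions of $e_t$ and $e_{t+m}$. We can therefore choose $t$ so that it meets $I(r,\Dt^-)$ and has $\theta$ in its closure. Then $\Dt_t\cup\Dt^-$ is strictly convex. The widest members of $\sigma_t\cup\partial\Dt^-$ are $r$, $f$, and at most one of $e_t,e_{t+m}$. Apply Lemma \ref{lem:stack} to this family, and consider the bank of $f$ away from $\Dt^-$.

If it bounds a cap, we obtain an admissible pentagon with diagonals $r$ and $f$. So $f$ shares a virtual triangle with $r$. This is impossible, because $f\notin\sigma_t$.

If it bounds a band, this band ends at $e_t$ or $e_{t+m}$, and the stack is a cylinder in direction $\theta$ with transversal $r$. By Lemma \ref{lem:parallel} for this cylinder, every side of a virtual triangle on $r$ has width zero or the width of $r$. In $\sigma_t$, only $r,e_t,e_{t+m}$ qualify. Inner triangles have no repeated side, so both virtual triangles are $(r,e_t,e_{t+m})$. This contradicts (T1).

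\smallskip
\emph{Step 2: the case $m=1$.}
There is no pole on $\partial C$. By Lemma \ref{lem:inner}, each inner triangle has $r$ or $d_0$ as a side. Step 1 applies to both, so there are at most two inner triangles. As $e_t$ and $e_{t+1}$ each occur twice, these are $(e_t,e_{t+1},r)$ and $(e_t,e_{t+1},d_0)$.

\smallskip
\emph{Step 3: the case $m\ge2$.}
The flip from $\Gm_t$ to $\Gm_{t+1}$ exchanges the diagonals $e_t,e_{t+m+1}$ of a trapezoid with sides $d_t,e_{t+1},r,e_{t+m}$. Let $Q_t'$ be the quadrilateral of the image flip. Since $|r|>|d_t|$, the trapezoid extends across $r$ to an admissible pentagon, by Lemma \ref{lem:extend}. By Lemma \ref{lem:basic}(i), $r$ is a side of $Q_t'$. The pentagon need not be compatible with $R$, but by (T2) the quadrilateral $Q'_t$ depends only on its diagonals.

Applying this to $Q'_t$ and $Q'_{t-1}$, we see that in $\Gm_t$ the edge $r$ shares a virtual triangle with $e_t$ and one with $e_{t+m}$. By Step 1 they coincide. So $\Dt_t$ is preserved for all $t$.

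The sides of $Q_t'$ are therefore $e_{t+1},r,e_{t+m},c$ in cyclic order, for some $c\in\Gm_t\cap\Gm_{t+1}$, and $c\ne r$ by Step 1. Thus $(e_t,e_{t+1},c)$ and $(e_{t+m},e_{t+m+1},c)$ are virtual triangles. Only cases (1) and (5) of Lemma \ref{lem:inner} can apply to them. Suppose that $c\ne d_t$. The first triangle shows that $c=e_{t+2}$ and $p_{t+1}$ is a pole. The second shows that $c=e_{t+m-1}$ and $p_{t+m}$ is a pole. So $m=3$, and the consecutive vertices $p_t,p_{t+1}$ are poles. This contradicts \S\ref{ss:cyl}. Hence $(e_t,e_{t+1},d_t)$ is preserved.
\end{proof}

\subsection{Other cylinders}

\begin{proposition}\label{prop:cyl}
Suppose that $X$ is not a pillowcase and $C$ is not semisimple.
\begin{enumerate}[(i)]
\item The two transversal sides of any triangle in $C$ share exactly one virtual triangle, and its third side is vertical.
\item If one boundary component has a vertex which is not a pole, then all triangles in $C$ with vertical side on the other component are preserved.
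\end{enumerate}
\end{proposition}
\begin{proof}
In case (6) of Lemma \ref{lem:inner}, the parallelogram closes up to a simple cylinder. After retriangulating $C$, the triangle $\tau$ is inner for that cylinder, so it is real by Proposition \ref{prop:semi}. Only cases (1), (3) and (4) remain.

(i) The \emph{level} of the transversal $p_iq_j$ is $i+j$ modulo $m+n$. Each $\Gm$ has one transversal of each level, and flips preserve levels. Let $\mu_l$ be the number of virtual triangles shared by the transversals of levels $l$ and $l+1$. A flip keeps the four sides of its virtual quadrilateral, and no virtual triangle has three transversal sides. So $\mu_l$ does not depend on $\Gm$.

Some boundary vertex, say $p_i$, is not a pole. Given $l$, put $j=l-i$ and choose $\Gm$ containing
\[s=p_iq_{j-1},\qquad a=p_iq_j,\qquad b=p_iq_{j+1}.\]
A virtual triangle shared by $a$ and $b$ has third side $q_jq_{j+1}$, so $\mu_l\le1$ by (T1). This holds for every $l$.

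Suppose that $\mu_l=0$. Then $a$ and $b$ each lie in an ear. By (3), $q_j$ and $q_{j+1}$ are poles. So the right boundary consists of the two banks of one saddle connection $g$, which is a side of both ears. The other virtual triangle on $a$ is either an ear or is shared with $s$. In both cases $g$ is one of its sides. Thus $g$ occurs three times, which is impossible. So $\mu_l=1$.

(ii) Flip a transversal $a$ to $a^*$ in a trapezoid with vertical sides $d,g$, so that the triangles $(a,s,d),(a,t,g)$ become $(a^*,t,d),(a^*,s,g)$. By (i), the virtual triangles on $a$ are $(a,s,c)$ and $(a,t,c')$, with $c,c'$ vertical. Since $(a^*,s,t)$ cannot be virtual, they become $(a^*,t,c)$ and $(a^*,s,c')$. So $(a,s,d)$ and $(a^*,t,d)$ are each preserved exactly when $c=d$.

Such flips move the apex of a triangle with base $d$ through all the vertices of the opposite component. When the apex is not a pole, the triangle is preserved, by (i) and Lemma \ref{lem:inner}.
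\end{proof}

\section{Triangle preserving}\label{sec:triangle}

In this section $N\ge6$ and $X$ is not a pillowcase. We prove the following.

\begin{theorem}\label{thm:triangle}
Every triangle of $X$ is preserved.
\end{theorem}

\begin{lemma}[Descent lemma]\label{lem:descent}
Let $d$ be a boundary edge of a cylinder $C$. If all triangles in $C$ with base $d$ are preserved, then so are all triangles of $X$ on this bank.
\end{lemma}
\begin{proof}
Develop $C$ onto the vertical strip of abscissae between $0$ and $h$, with $d=pq$ on the left and $p$ above $q$. Write $\Dt_v$ for the triangle on $d$ with apex $v$. If $\Dt_v$ is not in $C$, it crosses the right boundary between consecutive marked points $z_-$ and $z_+$, with $z_+$ the upper one. Let $K_v$ be the closed planar triangle $z_-z_+v$.

Apply Lemma \ref{lem:cap} to the vertical segments from $pv$ up to $z_+$ and from $qv$ down to $z_-$. We get caps on $pv$ and $qv$, with apexes $x$ and $y$. These lie in $K_v$, since the open strip has no marked point, and they are strictly to the left of $v$. The pentagon $vxpqy$ is admissible.

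We claim that if $\Dt_x$ and $\Dt_y$ are preserved, then so is $\Dt_v$. Let $c_{xp},c_{pq},c_{qy}$ be the sides of the virtual pentagon which correspond to $xp,pq,qy$ under Lemma \ref{lem:basic}(i). With the diagonals $xq,xy$, the virtual triangles on $xq$ are $(xq,c_{xp},c_{pq})$ and $(xq,xy,c_{qy})$. The first of these must be $\Dt_x$. Arguing in the same way with $\Dt_y$, we get
\[\{c_{xp},c_{pq}\}=\{xp,d\},\qquad\{c_{qy},c_{pq}\}=\{qy,d\}.\]
If $xp$ and $qy$ are different saddle connections, then $c_{pq}=d$. If they are equal, then $xpqy$ closes up to a simple cylinder. Its triangle $xqy$ is preserved, so $c_{qy}=qy$ and again $c_{pq}=d$. Since $(vp,vq,c_{pq})$ is virtual, the claim follows.

An unpreserved triangle $\Dt_v$ thus yields an unpreserved triangle $\Dt_{v_1}$, with $v_1$ strictly to the left of $v$ and $K_{v_1}\subset K_v$. Iterating, we obtain infinitely many saddle connections of bounded length, which is impossible.
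\end{proof}

Let $\tau$ be a virtual triangle which is not real, with $H(\tau)$ not a segment. By Proposition \ref{prop:semi}, the semisimple case of Lemma \ref{lem:fan} does not occur for $\tau$. So for each pair of opposite edges of $H(\tau)$ we can choose a fan which is a single triangle.

\begin{lemma}\label{lem:class}
For any such choice of fans, the following hold.
\begin{enumerate}[(i)]
\item None of the fans is preserved.
\item Either all the fans have their apex at one pole, or one of them lies on a bank which is a simple boundary component of a cylinder.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\Dt$ be the fan between $a$ and $b$. Apply Lemma \ref{lem:fan} to the sides of $\tau$ and $\Dt$. By Lemma \ref{lem:basic}(i) or Proposition \ref{prop:cyl}(i), $\tau$ is the only virtual triangle of the resulting triangulation shared by $a$ and $b$. If $\Dt$ were preserved, $\tau$ would be real.

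(ii) Each vertex $a$ of $H(\tau)$ belongs to two fans. One opens counterclockwise from an end of $a$, and the other clockwise from an end of $a$. Call $a$ \emph{split} if these ends differ, so that the two fans lie on the same bank of $a$. We show that at most one side of $\tau$ is split.

Suppose that $H(\tau)$ is a hexagon. Choose linear coordinates with $a=(1,0)$, $c=(0,1)$ and $b=(x,y)$, where $x,y>0$. If $a$ is split, its two fans develop to the triangles with vertices $0,a,b$ and $0,a,a+c$. The side $c$ of the second does not enter the first, so $x\le1$. The side $b$ of the first does not enter the second, so $x\le y$. In case of an equality the two triangles have two common sides, so they coincide and $\tau$ is real. Hence $x<\min(1,y)$. The three fans have areas $y/2$, $1/2$ and $x/2$, so the fan between $b$ and $c$ is strictly the smallest. This determines $a$.

Suppose that $H(\tau)$ is a parallelogram, with $a=(1,0)$ and $b=(0,1)$ both split. Develop the first fan to the triangle $0,a,b$. Along $a$, the second fan develops to $0,a,a+b$, with apex at the point $a$. Along $b$, it develops to $0,b,a+b$, with apex at the point $b$. These two copies are identified by $z\mapsto a+b-z$. This identifies the two ends of the base of the first fan, which is impossible.

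The apex angles of the fans add up to $\pi$. If no side is split, the apex corners close up around one point, which is then a pole. If exactly one side $r$ is split, they form an angle $\pi$ between the two ends of $r$. Then the bank of $r$ which carries its two fans is bordered by closed geodesics, and is a simple boundary component of a cylinder.
\end{proof}

By Proposition \ref{prop:semi} and Lemma \ref{lem:descent}, a fan as in the second alternative of (ii) is preserved, contrary to (i). So \emph{the apex of each fan of $\tau$ is a pole.}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
Suppose that $\Dt$ is not preserved. Let $v$ be any of its vertices, and let $a,b$ be the sides at $v$. Draw the third side vertically. The stack of $\partial\Dt$ is an admissible pentagon or a cylinder, and the cylinder is not semisimple by Proposition \ref{prop:semi}. By Lemma \ref{lem:basic}(i) or Proposition \ref{prop:cyl}(i), some triangulation containing $\partial\Dt$ has a virtual triangle $\tau=(a,b,c)$ with $c\ne a,b$.

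The side $c$ is narrower than $a$. In the cylinder case it is vertical. In the pentagon case, add $c$ to the family formed by $a,b$ and the sides of the pentagon. If $c$ were not narrower, it would lie in a stack of its own. By Lemma \ref{lem:oneflip}, we could make it flippable together with $a$, with no common triangle. This contradicts Lemma \ref{lem:basic}(iii).

So $a,b$ are consecutive vertices of $H(\tau)$, and $\Dt$ is a fan. If $\tau$ were real, its sides would bound a triangle other than $\Dt$, with $c$ vertical. The two triangles would form a simple cylinder, and $\Dt$ would be preserved. Hence $\tau$ is not real, and $v$ is a pole.

Thus all vertices of $\Dt$ are poles. The two banks of a side $d$ of $\Dt$ then form a boundary component of a cylinder $C$. Since $X$ is not a pillowcase, the other component has a vertex which is not a pole. By Proposition \ref{prop:semi} or \ref{prop:cyl}(ii), all triangles in $C$ with base $d$ are preserved. By Lemma \ref{lem:descent}, so is $\Dt$, a contradiction.
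\end{proof}

\section{Homeomorphism}\label{sec:homeo}

\begin{lemma}\label{lem:determined}
Two edge-preserving maps $\ms(X)\to\mA(X')$ which separate tiles and agree on one triangulation are equal.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}(ii) and (T2), they still agree after a flip. Apply Theorem \ref{thm:flip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
By Lemma \ref{lem:determined}, it is enough to find a homeomorphism which agrees with $F$ on one triangulation $\Gm$.

If $N=3$, every edge of every triangulation is flippable. So neither $F(\Gm)$ nor its flips have a triangle with a repeated side. This excludes the sphere with three marked points. Hence $X'$ is a torus with one marked point, and any bijection between two triangulations of such tori comes from a homeomorphism.

Let $N\ge6$. By Theorem \ref{thm:triangle} and (T1), each triangle $\Dt$ corresponds to a unique virtual triangle with the same sides. By counting, this is a bijection between the triangles of $\Gm$ and those of $F(\Gm)$. Put $\varepsilon(\Dt)=1$ if the two cyclic orders of the sides agree, and $\varepsilon(\Dt)=-1$ otherwise. We show that $\varepsilon$ is constant.

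Consider an admissible quadrilateral with sides $b,c,d,e$ in cyclic order. Its triangles $(a,b,c),(a,d,e)$ flip to $(a^*,c,d),(a^*,e,b)$. If the first two had opposite signs, then $(a^*,c,e)$ would be a virtual triangle after the flip. It is real, so $e=d$ or $c=b$, which is impossible. So their signs agree. The virtual quadrilateral then has sides $b,c,d,e$ in this order, and all four triangles have the same sign.

Fix a saddle connection $a$, and a direction $\theta$ not parallel to it. We claim that $\theta$ has a neighbourhood $U$ such that all triangles $\Dt$ on $a$ with $I(a,\Dt)\cap U\ne\emptyset$ have the same sign. By the last paragraph, triangles on opposite banks whose intervals meet have equal signs. So it suffices to find triangles of one sign whose intervals cover $U\setminus\{\theta\}$ on each bank.

If the stack of $\{a\}$ consists of two caps, take these. If it is a cylinder, take the left and the right triangle on each bank of $a$. The two on one bank lie in a common admissible trapezoid, and their intervals adjoin $\theta$ from its two sides. A left triangle on one bank and a right triangle on the other also form an admissible trapezoid. So all four have the same sign, and the claim follows.

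The directions not parallel to $a$ form a connected set, so all triangles on $a$ have the same sign. Since $X$ is connected, $\varepsilon$ is constant on $\Gm$. Thus $\Gm$ and $F(\Gm)$ have the same gluing pattern, up to a global change of orientation. This gives the homeomorphism.
\end{proof}

\section{Affine homeomorphism}\label{sec:affine}

Let $\nu_\theta$ be the measured foliation of $X\setminus\Sigma$ in direction $\theta$. We use the continuity of the intersection number $i$ and the compactness of the space of projective measured foliations \cite{FLP}, together with the following results.
\begin{itemize}
\item The directions of saddle connections are dense \cite{Mas}.
\item For almost every $\theta$, the foliation $\nu_\theta$ has no saddle connection and is uniquely ergodic \cite{KMS}. For such $\theta$, every measured foliation $\mu$ with $i(\mu,\nu_\theta)=0$ is a multiple of $\nu_\theta$ (\cite{Rees}; see also \cite[\S2]{DPRT}).
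\item A quadratic differential is determined up to isotopy by the classes of its horizontal and vertical measured foliations \cite{GM}.
\end{itemize}

\begin{proposition}\label{prop:affine}
Let $f:X\to X'$ be a homeomorphism of half-translation surfaces with $f_*(\ms(X))\subset\ms(X')$. Then $f$ is isotopic to an affine homeomorphism.
\end{proposition}
\begin{proof}
Reflecting $X'$ if necessary, we may assume that $f$ preserves orientation. Identify the two surfaces by $f$, and write $\nu'_\theta$ for the foliations of $X'$.

Let $\theta$ be as in the second statement above. Choose saddle connections $\gamma_k$ of $X$ with directions $\theta_k\to\theta$, and let $\theta'_k$ be their directions on $X'$. Since $X$ is not a sphere with at most three marked points, a regular neighbourhood of $\gamma_k$ has an essential, non-peripheral boundary curve $\alpha_k$. Taking thin neighbourhoods in either metric gives
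\[i(\alpha_k,\nu_{\theta_k})=0=i(\alpha_k,\nu'_{\theta'_k}).\]
Along a subsequence, $\theta_k'\to\theta'$ and $\alpha_k$ converges projectively to some $\mu\ne0$. Then $i(\mu,\nu_\theta)=0=i(\mu,\nu'_{\theta'})$. So $\mu$, and hence $\nu'_{\theta'}$, is a multiple of $\nu_\theta$.

Do this for two different directions of $X$. The resulting directions of $X'$ differ, since the two foliations have positive intersection number. After acting on each surface by an element of $\mathrm{GL}^+(2,\R)$, the two differentials have the same horizontal and the same vertical measured foliations. They therefore agree up to isotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (i) implies (ii). The diagonals of a tile lie in the star of any of its sides, so (ii) implies (iii). Theorem \ref{thm:arc} and Proposition \ref{prop:affine} show that (iii) implies (i).
\end{proof}

\section{The pillowcase and sharpness}\label{sec:examples}

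\begin{proof}[Proof of Theorem \ref{thm:pillow}]
On both $P$ and $Y$, the saddle connections are the images of primitive segments of $\Z^2$. There are six possible midpoints, two for each of the three nonzero classes of $\frac12\Z^2/\Z^2$. A saddle connection is specified by a primitive vector $\pm v$ and one of the two midpoints in the class of $v/2$.

Consider two different saddle connections with vectors $v,v'$. Projecting to $\R^2/\Z^2$, we see that on both surfaces they are disjoint if $|v\wedge v'|\le1$. If $|v\wedge v'|=2$, they cross exactly when they have the same midpoint. On $P$ they always cross if $|v\wedge v'|\ge3$. Indeed, their preimages in $\R^2/2\Z^2$ are closed geodesics meeting in $|v\wedge v'|$ points, at most two of which lie over poles.

So any class-preserving permutation of the midpoints of $P$ defines an automorphism of $\ms(P)$. Any class-preserving bijection onto the midpoints of $Y$ defines an edge-preserving bijection $\iota:\ms(P)\to\ms(Y)$, and we fix one.

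Let $\rho$ exchange the two midpoints in every class. It replaces a saddle connection by the parallel one, which joins the other two poles. It thus sends three saddle connections from one pole to the three others to a triple with no common endpoint. So $\rho$ is induced by no homeomorphism.

Now let $F$ be as in the statement. Lemmas \ref{lem:basic} and \ref{lem:determined} apply to it. Let $\Gm$ be the tetrahedral triangulation of $P$ by the saddle connections $a_i,b_i,c_i$, $i\in\Z/2$, of slopes $0,\infty,1$. All its edges are flippable, and parallel edges share no triangle. By Lemma \ref{lem:basic}, each virtual triangle has the form $(a_i,b_j,c_k)$.

The three slopes occur in the same cyclic order in all four virtual triangles. Otherwise the orders differ across some edge, say $c_0$. Flipping $c_0$ then creates a virtual triangle with two horizontal sides, which survives the flip of $c_1$. But the two flips give another tetrahedral triangulation, in which this is impossible.

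It follows that $X'$, with its labelled triangulation $F(\Gm)$, is determined up to homeomorphism by the set $E(F)\subset(\Z/2)^3$ of the four triples $(i,j,k)$. By Lemma \ref{lem:determined}, $E(F)$ determines $F$ up to a homeomorphism of the target.

The four triples are distinct by (T1), and each coordinate takes each value twice. So $E(F)$ is an affine plane whose equation involves two or three coordinates. The two planes of the second kind correspond to the faces and to the vertex stars of the tetrahedron, and are realized by the identity and by $\rho$. The plane $E(\iota)$ is of the first kind, since the two triangles of a unit square of $Y$ share two sides. The automorphisms above realize all translations of $(\Z/2)^3$, and affine maps of $P$ permute the three slopes arbitrarily. So every plane of the first kind is realized by some $\iota\circ\alpha$.

Finally, $\rho$, $\iota$ and $\alpha$ are onto on vertices. If $F$ takes values in $\ms(X')$, Proposition \ref{prop:affine} therefore applies to $f$.
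\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorems \ref{thm:main} and \ref{thm:pillow}, since $Y$ is not homeomorphic to $P$. For (ii), a tile whose two cylinders are simple has both pairs of opposite sides glued, which forces $N=3$. So $X$ has no tile, and in particular is not a pillowcase. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Choose a saddle connection $a$, and an interior point $z$ of $a$ lying on none of the countably many others. Let $X'$ be $X$ with $z$ marked. Send $a$ to one of its two pieces, and every other saddle connection to itself. This map is injective and edge-preserving. The endpoints of the images cover $|\Sigma|+1$ points, so no homeomorphism induces it.

(ii) We may assume that $X=\R^2/\Z^2$, with all marked points on the line $y=0$. The reflection $s(x,y)=(x,-y)$ fixes every horizontal or vertical saddle connection. Put $F(e)=s(e)$ if $e$ has finite negative slope, and $F(e)=e$ otherwise. This map is not injective. To see that it preserves edges, we need only consider disjoint $e,e'$ of positive and negative slope. It suffices to show that their projections to the $x$-circle have disjoint interiors, since $e$ and $s(e')$ are then distinct and disjoint.

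Suppose that lifts of $e$ and $e'$ overlap over an interval $[x_0,x_1]$, taken maximal. The difference $D=y_e-y_{e'}$ of their heights is increasing. If one lift ends at both $x_0$ and $x_1$, then $D$ increases by more than $1$. Otherwise one lift ends at $x_0$ and the other at $x_1$. Translating both of these ends to height $0$ gives $D(x_0)<0<D(x_1)$. In either case $D$ takes an integer value in $(x_0,x_1)$, so $e$ and $e'$ cross.
\end{proof}

\section{Questions}\label{sec:q}

We have not classified the edge-preserving maps which do identify the diagonals of a tile.

\begin{question}
For which half-translation surfaces $X$ does $\ms(X)$ have a non-injective edge-preserving self-map?
\end{question}

Such a surface must contain a tile. By Proposition \ref{prop:sharp}(ii), it need not be square-tiled.

\end{document}
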